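\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{The Pleated Planes of Pappus are Embedded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \medskip}
\def\head#1{\medskip\noindent{\bf #1\/}}
\def\H{\boldsymbol{H}}
\def\R{\boldsymbol{R}}
\def\Z{\boldsymbol{Z}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}

\begin{document}

\maketitle

\begin{abstract}
Schwartz showed that each Pappus modular group preserves a copy of the
Farey graph, made of geodesics, in $X=SL_3(\R)/SO(3)$. He coned off the
triangles to get a pleated surface, and guessed that this surface is
embedded. We prove that it is properly embedded for every Pappus
modular group. We also find the full isometry group of the pattern of
geodesics at every parameter.
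\end{abstract}

\section{Introduction}

Take a convex quadrilateral and mark a point on each of two opposite
sides. Pappus's Theorem cuts two smaller marked quadrilaterals out of
it, and the process can be repeated forever. In [{\bf S0}], Schwartz
found that the resulting configuration has a copy of $PSL_2(\Z)$ as a
group of symmetries, acting by projective transformations and
dualities. These {\it Pappus modular groups\/} depend on a
{\it box invariant\/} $(x,y)\in(0,1)^2$, which records the positions
of the two marked points.

In [{\bf S1}] he moved the picture into the symmetric space
$X=SL_3(\R)/SO(3)$. Let $F\subset\H^2$ be the union of the edges of the
Farey triangulation. The main theorem of [{\bf S1}] gives, for each
Pappus modular group $\Lambda$, an equivariant injection
$\mu:F\to X$ which is isometric on each edge and respects the
asymptotic relations between edges. This is the {\it Farey pattern\/}.
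The theorem also says that a generic $\Lambda$ is the whole isometry
group of its pattern.

Each ideal triangle of the pattern has a symmetry of order $3$, which
fixes a geodesic in $X$. In [{\bf S1}, \S 5.5] the triangle is coned to
a particular point of this geodesic. The cone consists of three
{\it sectors\/}, one over each side, and the union of all the sectors
is the {\it pleated surface\/} of $\Lambda$. Schwartz guessed that this
surface is embedded. He left the question open except for the symmetric
group, $(x,y)=(1/2,1/2)$, where the surface is totally geodesic.

\head{Main Results:}
We confirm the guess on the whole moduli space.

\begin{theorem}
\label{main}
For every Pappus modular group, the Farey pattern extends to an
equivariant proper topological embedding $\phi:\H^2\to X$ whose image
is the pleated surface. Moreover, two sectors over geodesics with no
common end are more than $0.08$ apart.
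\end{theorem}

Distances are normalized as in [{\bf S1}]. The constant is not sharp,
but it is independent of the group, even though the moduli space is not
compact. We also replace the word ``generic'' by an exact condition.

\begin{theorem}
\label{sym}
The Pappus modular group with box invariant $(x,y)$ is the full
isometry group of its Farey pattern if and only if
$$(2x-1)(2y-1)(x-y)(x+y-1)\not=0.$$
When this product vanishes the index is $2$, except at $(1/2,1/2)$,
where it is $8$.
\end{theorem}

The existence of extra symmetries along these four lines was noticed in
[{\bf S1}, \S 5]. What we add is that there are no others.

\head{Proof Sketch:}
To each Farey edge $e$ we attach a $3\times3$ matrix $W_e$. A point of
$X$ defines a norm on matrices, and by convexity the norm of $W_e$ is
bounded on the sectors over $e$. When $e$ and $e'$ have no common end,
the nesting in the Pappus construction makes $\tr(W_eW_{e'})$ too
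large for both bounds to hold at one point.

Sectors with a common end require a different idea. We project $X$ to a
plane, using two of the horospherical coordinates at that end. The
triangles around the end are indexed by $\Z$, and the relevant sectors
land in four disjoint quadrants, arranged like a pinwheel, according
to the index mod $4$. A third coordinate separates sectors in the same
quadrant. We control these coordinates along a geodesic segment by a
sign rule for fractional powers of a $3\times3$ matrix.

\head{Related Work:}
Barbot, Lee and Val\'erio [{\bf BLV}] deformed the Pappus groups into
Anosov groups, and Zhu and Zimmer [{\bf ZZ}, \S 13] proved that the
Pappus groups are relatively Anosov. Schwartz [{\bf S3}] identified the
component of discrete faithful representations which they bound. In
[{\bf S2}] he showed that all groups in this component preserve
embedded patterns of geodesics and flats, obtained by shearing. These
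embedding theorems do not cover the cones, and we know of no earlier
proof of Theorem \ref{main} for a non-symmetric group. See [{\bf BD}]
for Barbot representations of closed surface groups, and [{\bf MMMZ}]
for a different notion of pleated surface in higher rank.

There is also a pleated $3$-manifold in [{\bf S1}]. We do not decide
whether it is embedded. In \S \ref{rest} we say what our method gives
for it.

\medskip

In \S 2 we prove two facts about segments in $X$. In \S 3 we put the
groups and the surface into coordinates. In \S 4 we treat sectors with
no common end. In \S 5 we treat sectors with a common end and finish
the proof of Theorem \ref{main}. In \S 6 we prove Theorem \ref{sym}.

\section{Segments in the Symmetric Space}

\subsection{Conventions}

A point of $X$ is a positive definite symmetric matrix $q$ of
determinant $1$. We write $q(v,w)=v^tqw$. The entries of $q$ are
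$q_{ij}$ and the entries of $q^{-1}$ are $q^{ij}$. The standard basis of
$\R^3$ is $e_1,e_2,e_3$. Points and lines of the projective plane are
both represented by vectors, and incidence means orthogonality.

An element $g\in SL_3(\R)$ acts on points by $g$, on lines by
$(g^{-1})^t$, and on $X$ by $(gq)(v,w)=q(g^{-1}v,g^{-1}w)$. The
{\it standard polarity\/} $\Delta$ exchanges the point and the line
represented by the same vector, and acts on $X$ by $q\to q^{-1}$.
Together these generate the isometry group. The isometries outside
$SL_3(\R)$ are the {\it dualities\/}.

The geodesic from $I$ to $q$ is $s\to q^s$. If $q$ has eigenvalues
$q_i$ then
$$d(I,q)=\tfrac12\,\|(\log q_1,\log q_2,\log q_3)\|.$$
The space $X$ is complete, simply connected and non-positively curved.
The matrices with $q_{13}=q_{23}=0$ and $q_{33}=1$ form a totally
geodesic plane $X_0$. We scale the metric on $\H^2$ to agree with that
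of $X_0$.

\subsection{The Sign Rules}

\begin{lemma}
\label{interp}
Let $y$ be an interior point of a geodesic segment $[x,o]$ in $X$. There
are $a_1,a_2,a_3>0$ such that
$$y=a_1o+Z, \hskip 30pt Z=a_2x-a_3\,xo^{-1}x,$$
and $Z$ is positive definite.
\end{lemma}

\startproof
The statement is $SL_3(\R)$-invariant, so take $x=I$ and $y=o^s$ with
$0<s<1$. We use the classical formula (see [{\bf Bh}, Chapter V])
$$o^s=\frac{\sin \pi s}{\pi}\int_0^\infty o\,(o+rI)^{-1}\,r^{s-1}\,dr.$$
Since $\det o=1$, a check on each eigenvalue gives
$$\det(o+rI)\ o\,(o+rI)^{-1}=r^2o+\big[(1+r\tr o^{-1})I-r\,o^{-1}\big].$$
The matrix in brackets is positive definite. Divide by $\det(o+rI)$
and integrate. The three scalar integrals converge.
\endproof

The lemma also applies with $x$ and $o$ exchanged, and to the point
$y^{-1}$ of $[x^{-1},o^{-1}]$. This gives two rules for interior points
$y$ of $[x,o]$. A {\it positive combination\/} means one with strictly
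positive coefficients.

\head{Rule 1:} If $x$ is diagonal and $i\not=j$, then $y_{ij}$ and
$-y^{ij}$ are both positive combinations of $o_{ij}$ and $-o^{ij}$.

\head{Rule 2:} If $o(v,w)=0$, then $y(v,w)$ is a positive combination
of $x(v,w)$ and $-x^{-1}(ov,ow)$.

\subsection{Norms of Matrices}

For a $3\times3$ matrix $W$, put $\|W\|_q^2=\tr(W^tqWq^{-1})$. This is
the sum of the squares of the entries of $W$ in a $q$-orthonormal basis.
It satisfies
$$\|gWg^{-1}\|_{gq}=\|W\|_q=\|W^t\|_{\Delta q}.$$
When $q=\diag(q_1,q_2,q_3)$ we have
$\|W\|^2_{q^s}=\sum W_{ij}^2(q_i/q_j)^s$. So $\|W\|_q^2$ is convex along
geodesics, a special case of the convexity used by Kempf and Ness
[{\bf KN}]. The same formula gives
$\|W\|_q\leq e^{\sqrt2\,d(q,q')}\|W\|_{q'}$. With the Cauchy--Schwarz
inequality we get
\begin{equation}
\label{CS}
|\tr(WW')|\leq e^{\sqrt2\,d(q,q')}\,\|W\|_q\,\|W'\|_{q'}.
\end{equation}

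\section{The Pappus Groups in Coordinates}

\subsection{The Normal Form}

A {\it marked box\/} $M$ is a convex quadrilateral with a top point and
a bottom point, interior to two opposite edges. We use the normalization
of [{\bf S1}, \S 4.2]. The top point is $e_1$, the bottom point is $e_2$,
and the top and bottom lines meet at $e_3$. After scaling the basis,
$M=M(\xi,\zeta)$ is the projectivized cone on the four corners
$$t_+=(1,0,e^{-\xi}),\quad t_-=(1,0,-e^{\xi}),\quad
b_+=(0,1,e^{-\zeta}),\quad b_-=(0,1,-e^{\zeta}).$$
Exchanging top and bottom exchanges $\xi$ and $\zeta$, and negating
$e_3$ negates both. These moves change the group and its pattern only by
an isometry. So we always assume $\zeta\geq|\xi|$. Put
$U=\cosh\xi\cosh\zeta$ and
$$\alpha=\frac{\cosh\zeta}{\sqrt U},\quad
\beta=\frac{\cosh\xi}{\sqrt U},\quad
c=\frac{\sinh(\zeta+\xi)}{\sqrt U},\quad
c'=\frac{\sinh(\zeta-\xi)}{\sqrt U},$$
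$$A=\alpha^{2/3},\qquad B=\beta^{2/3},\qquad K=A^2+1+B^2.$$
Then $c,c'\geq0$, and the addition formulas give
\begin{equation}
\label{id1}
AB=1,\qquad U\geq A^3\geq1,\qquad cc'=\alpha^2-\beta^2=(A-B)K,
\end{equation}
\begin{equation}
\label{id2}
\begin{split}
\Sigma&:=\alpha^2+\beta^2+c^2=2\cosh(\zeta+\xi),\\
\Sigma'&:=\alpha^2+\beta^2+c'^2=2\cosh(\zeta-\xi),
\qquad \Sigma+\Sigma'=4U.
\end{split}
\end{equation}

The diagonals of $M$ meet at the {\it middle point\/}
$$\alpha t_++\beta b_-=\alpha t_-+\beta b_+=(\alpha,\beta,-c).$$
The other two points in Pappus's Theorem are
$$\overline{e_1b_+}\cap\overline{e_2t_+}=(e^\xi,e^\zeta,1),\qquad
\overline{e_1b_-}\cap\overline{e_2t_-}=(e^{-\xi},e^{-\zeta},-1).$$
They bound the {\it middle edge\/}, which lies on the line
$(\alpha,-\beta,c')$. The box $t(M)$ lies between the top and middle
edges, and $b(M)$ lies between the middle and bottom edges. The box
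$i(M)$ is the cone on $t_\pm$ and $-b_\pm$, with top and bottom
exchanged.

In an affine chart where $M$ is a square, the marked points divide
their edges in the ratios $e^{2\xi}$ and $e^{2\zeta}$. So the box
invariant satisfies
\begin{equation}
\label{boxinv}
\{|2x-1|,|2y-1|\}=\{\tanh|\xi|,\tanh\zeta\}.
\end{equation}
The {\it symmetric case\/} is $\xi=\zeta=0$, or equivalently $c=c'=0$.

\subsection{The Group and the Flags}

We take the following facts from [{\bf S0}] and [{\bf S1}, \S\S 3--4].
\begin{itemize}
\item The boxes obtained from $M$ by the operations $t,b,i$ assign a
flag to each Farey vertex. The top, bottom and middle flags of $M$
belong to $\infty$, $0$ and $1$. Applying $t$ and $b$ repeatedly gives
the flags of the vertices in $[0,\infty]$.
\item The assignment is equivariant for a discrete faithful action of
$PSL_2(\Z)$, with image $\Lambda$. The map $z\to-1/z$ acts as $\Delta$.
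The map $z\to1/(1-z)$ acts as an element $R\in SL_3(\R)$ of order $3$,
which depends continuously on $M$.
\item The Farey pattern $\mu$ is equivariant. It carries the edge
$\{\infty,0\}$ to the geodesic $\gamma=\{\diag(s,1/s,1)\,|\,s>0\}$.
\end{itemize}

We represent the flag at a vertex $v$ by a point $p_v$ and a line $L_v$.
Start with
\begin{equation}
\begin{array}{lll}
p_\infty=\sqrt B\,e_1,\quad & p_0=\sqrt A\,e_2,\quad &
p_1=(-\alpha,-\beta,c),\\[2pt]
L_\infty=\sqrt A\,e_2, & L_0=-\sqrt B\,e_1,\quad &
L_1=(\alpha,-\beta,c').
\end{array}
\end{equation}
The element $R$ cycles the vertices $\infty\to0\to1$. For these three
vertices,
\begin{equation}
\label{table}
L_v\cdot p_v=0,\qquad L_v\cdot p_{Rv}=A,\qquad L_{Rv}\cdot p_v=-B.
\end{equation}
The three points have determinant $c$ and the three lines have
determinant $c'$. If $c>0$, a projective map fixing the three flags is
diagonal in the basis of points, and hence trivial by (\ref{table}).
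The same holds, dually, if $c'>0$. When $c>0$ the linear map which
cycles the vectors $p_v$ also cycles the vectors $L_v$, so it equals
$R$. By continuity $R$ cycles these vectors at all parameters. Using
$e_3=L_\infty\times L_0$, we find
\begin{equation}
R=\begin{bmatrix}0&-A&0\\ A&-B^2&\sqrt B\,c'\\ 0&\sqrt B\,c&B^2\end{bmatrix},
\quad
R^{-1}=\begin{bmatrix}-A^2&B&-\sqrt A\,c'\\ -B&0&0\\ \sqrt A\,c&0&A^2\end{bmatrix}.
\end{equation}

The stabilizer of $\infty$ is generated by $z\to z+1$, which acts as the
duality $R^{-1}\Delta$. It sends $p_\infty$ to $-L_\infty$ and $L_\infty$
to $p_\infty$. So we can use $\Lambda$ to define $p_v$ and $L_v$, up to
sign, at every vertex. The map $z\to z+2$ acts projectively as
$\Psi=-R^{-1}R^t$, and we compute
\begin{equation}
\label{psi}
\Psi=\begin{bmatrix}1&\Sigma'&-2\sinh\xi\\0&1&0\\0&-2\sinh\zeta&-1\end{bmatrix},
\qquad
\Psi^2=\begin{bmatrix}1&4U&0\\0&1&0\\0&0&1\end{bmatrix}.
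\end{equation}

\head{Two Changes of Parameter:}
Replacing $\xi$ by $-\xi$ exchanges $c$ with $c'$ and leaves $A,B,K,U$
alone. The matrix $J=\diag(1,-1,-1)$ carries $i(M)$ to $M(-\xi,\zeta)$,
with top and bottom exchanged. So $J$ carries the group, the pattern
and the vectors $\pm p_v,\pm L_v$ for $(\xi,\zeta)$ to those for
$(-\xi,\zeta)$. It relabels the vertices by $v\to-v$. The duality
$\sigma=J\Delta$ does the same with the relabeling $v\to1/v$, so it
respects the triangle $\{\infty,0,1\}$. We have
\begin{equation}
\label{sigma}
(\sigma q)_{ii}=q^{ii},\quad(\sigma q)_{12}=-q^{12},\quad
(\sigma q)_{13}=-q^{13},\quad(\sigma q)_{23}=q^{23}.
\end{equation}

\subsection{The Axis}

The {\it axis\/} is the geodesic in $X$ fixed by $R$. Let $o$ be a point
on it. The invariant plane and the fixed line of $R$ in $\R^3$ are
$o$-orthogonal. Let $k$ and $h$ be the squared $o$-lengths of the
components of $p_\infty$ in this plane and this line. The number $k>0$
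parametrizes the axis, and $o$ is continuous in $(\xi,\zeta,k)$. Define
$k',h'$ in the same way from $o^{-1}$ and $L_\infty$. For distinct
$v,w\in\{\infty,0,1\}$,
\begin{equation}
\label{gram}
\begin{array}{ll}
o(p_v,p_v)=h+k, & o(p_v,p_w)=h-k/2,\\[2pt]
o^{-1}(L_v,L_v)=h'+k',\qquad & o^{-1}(L_v,L_w)=h'-k'/2.
\end{array}
\end{equation}
In particular $o_{12}=h-k/2$ and $-o^{12}=h'-k'/2$. We have
\begin{equation}
\label{kh}
h=\frac{4c^2}{27k^2},\qquad h'=\frac{4c'^2}{27k'^2},\qquad
kk'=\frac{4K}9,\qquad hh'=\frac{(A-B)^2}9.
\end{equation}
The first two equations come from the Gram determinants. For the third,
the functional $L_\infty-L_0$ kills the fixed line, has squared length
$3k'$, and takes the values $B,A,-A-B$ on $p_\infty,p_0,p_1$. The sum of
the squares of these values is $2K$, and it is also $(3k/2)(3k')$. The
fourth equation follows from the other three.

Now put $\lambda=4K/(27k^2)$ and $\nu=k/(2K)$. Substituting
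$ce_3=A^2p_\infty+B^2p_0+p_1$ into (\ref{gram}) gives
\begin{equation}
\label{third}
\begin{split}
o(p_\infty,e_3)&=\lambda c+(2A+B)\nu c',\\
o(p_0,e_3)&=\lambda c-(A+2B)\nu c',\\
o(p_1,e_3)&=\lambda c-(A-B)\nu c'
\end{split}
\end{equation}
when $c>0$. By continuity these equations always hold.

\begin{lemma}
\label{signs}
Outside the symmetric case, every point $o$ of the axis satisfies:
\begin{enumerate}
\item $o_{13}>0$ and $o^{13}<0$.
\item If $o_{23}\leq0$ then $o_{12}<0$. If $o^{23}\leq0$ then $o^{12}>0$.
\item At least one of $o_{23}$ and $o^{23}$ is negative.
\end{enumerate}
\end{lemma}

\startproof
In Items 1 and 2 the second half follows from the first by applying
$\sigma$. Item 1 is clear from (\ref{third}). If $c=0$ then $o_{23}$ and
$o_{12}$ are negative. If $c'=0$ then $o_{23}>0$, and $o^{23}<0$ by
$\sigma$. So Items 2 and 3 hold when $cc'=0$.

Suppose $cc'>0$, and let
$$\rho=\frac{(A-B)(A+2B)}{2K}=\frac{K-3B^2}{2K}\in(0,1/2).$$
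By (\ref{third}), $o_{23}$ has the sign of $h/k-\rho$. This gives Item 2.
Likewise $o^{23}$ has the sign of $h'/k'-\rho$. Item 3 holds because
$(A+2B)^2>K$, so that $hh'/(kk')=(A-B)^2/(4K)<\rho^2$.
\endproof

\subsection{The Pleated Surface}
\label{surface}

Let $\tau_j\subset\H^2$ be the closed Farey triangle with vertices
$\infty,j,j+1$. The three rays from the center of a Farey triangle to
its vertices are its {\it spokes\/}. An {\it open spoke\/} omits the
center. The spokes cut the triangle into three closed {\it sectors\/}.
Each sector has a Farey edge as its {\it base\/}, and the {\it ends\/} of
the sector are those of its base. Let $S$ be the sector of $\tau_0$ with
base $\{\infty,0\}$.

Choose an {\it apex\/} $o$ on the axis. For $z$ in a side of $\tau_0$,
let $\phi$ map the segment from the center to $z$ onto $[o,\mu(z)]$ at
constant speed. Let $\phi$ map each spoke isometrically onto the ray
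from $o$ to the corresponding flag. As $z$ tends to a vertex, the
segments in both spaces converge to these rays and the ratio of their
lengths tends to $1$. So $\phi$ is continuous on $\tau_0$. It extends to
a continuous equivariant map $\phi:\H^2\to X$ which agrees with $\mu$
on $F$.

\head{The Standard Apex:}
This is the point with $k=k'=k_0$, where $k_0=\frac23\sqrt K$.

Let us check that it is the apex of [{\bf S1}, \S 5.5]. Suppose $cc'>0$.
Put $\kappa=(c/c')^{1/3}$ and $D=\diag(\kappa,-\kappa,-\kappa^{-2})$. Then
$Dp_v=-\kappa L_{1/v}$ for $v=\infty,0,1$. So $q\to Dq^{-1}D$ is the
polarity which fixes the flag at $1$ and swaps the other two. On the
flat of diagonal matrices it fixes $\diag(\kappa,\kappa,\kappa^{-2})$,
the {\it inflection point\/}. On the axis it fixes the point $\pi$ with
$k=\kappa^2k'$, that is, $k=\kappa k_0$. Schwartz's apex is displaced
from $\pi$ by the same signed distance as $\gamma$ is displaced from the
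inflection point along the geodesic $s\to\diag(s,s,s^{-2})$. This
geodesic and the axis, parametrized by $k=sk_0$, have the same speed.
Both tend to points of the projective plane as $s\to\infty$, which is
his orientation. Since $\gamma$ is met at $s=1$, his apex has $k=k_0$.
When $cc'=0$ the inflection point is not defined, and $k=k_0$ is the
continuous extension of his choice.

In the symmetric case the standard apex lies in $X_0$, and $\phi$ is an
isometry onto $X_0$.

\section{Sectors with No Common End}

\subsection{A Minimum Principle}

For Farey vertices $u,v$ define
$$m(u,v)=|L_u\cdot p_v|.$$
These numbers are analogues of Penner's lambda lengths. Compare
[{\bf P}] and [{\bf FG}]. The projective elements of $\Lambda$ preserve
$m$, and the dualities transpose it. On a Farey edge, the two values of
$m$ are $A$ and $B$. The next lemma plays the part of the climbing lemma
in Conway's topograph [{\bf C}].

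\begin{lemma}
\label{climb}
Let $\{v,w,n\}$ be a Farey triangle. Let $u$ be a vertex in the closed
arc bounded by $v,w$ that omits $n$. Then
$$m(u,n)\geq m(v,w)^2\,m(u,v),\qquad m(n,u)\geq m(w,v)^2\,m(v,u).$$
\end{lemma}

\startproof
A duality turns the first inequality into the second, so we prove the
first. Using the projective elements of $\Lambda$, and $J$, we may assume
that $\{v,w\}=\{\infty,0\}$ and $n=1$.

For a marked box $N$, let $\nabla N\subset N$ be the triangle spanned by
the top edge and the bottom point. This triangle contains the
intersection of the diagonals of $N$. The endpoints of the middle edge
lie on its sides. Hence it contains $\nabla t(N)$ and $\nabla b(N)$. By
induction $\nabla M$ contains the points of all vertices in $[0,\infty]$.
The same argument works with top and bottom exchanged. So, with a
suitable sign, each $p_r$ with $r\in[0,\infty]$ lies in
\begin{equation}
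\label{kite}
{\rm cone}(t_+,t_-,e_2)\cap{\rm cone}(b_+,b_-,e_1).
\end{equation}
Each of these two cones is spanned by an orthogonal basis. So every
vector in (\ref{kite}) has non-negative dot product with all six
spanning vectors.

Now $L_u=\pm p_{-1/u}$, so we can take $L_u$ in (\ref{kite}). The vector
$-p_1=(\alpha,\beta,-c)$ also lies in (\ref{kite}). Therefore
$$-p_1-A^2p_\infty=(0,\beta,-c)\in{\rm cone}(b_\pm),\quad
-p_1-B^2p_0=(\alpha,0,-c)\in{\rm cone}(t_\pm).$$
Taking dot products with $L_u$ gives $m(u,1)\geq A^2m(u,\infty)$ and
$m(u,1)\geq B^2m(u,0)$, as required.
\endproof

Since $A\geq1$, induction on the Farey tree gives the following.

\head{Minimum Principle:}
Suppose that $u$ and $n$ lie in opposite closed arcs bounded by a Farey
edge $\{v,w\}$. Then $m(u,n)\geq\min(m(u,v),m(u,w))$, and likewise for
$m(\,\cdot\,,u)$.

\medskip

Every vertex $n\not=u$ lies in a closed arc between two consecutive
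neighbors of $u$. Hence
\begin{equation}
\label{floor}
m(u,n)\geq B\qquad{\rm whenever}\ u\not=n.
\end{equation}

\subsection{A Calculation around One Cusp}

For vertices $v,w\in[1,\infty]$, put
$$P(v,w)=|p_v\cdot p_w|=m(-1/w,v),\qquad
P^*(v,w)=|L_v\cdot L_w|=m(v,-1/w).$$
Both functions are symmetric and at least $B$. Both obey the Minimum
Principle in each variable, on Farey subintervals of $[1,\infty]$.

\begin{lemma}
\label{fan}
If $v,w\in[1,\infty)$ then $P(v,w)+P^*(v,w)\geq3U+B$.
\end{lemma}

\startproof
By (\ref{id2}), $P(1,1)=\Sigma$ and $P^*(1,1)=\Sigma'$. We claim that
$P(i,j)\geq3U$ for all other pairs of positive integers. From
(\ref{psi}) and $p_{-1}=\pm L_1$, the vectors $p_1,p_2,p_3,p_4$ are, up
to sign,
$$(\alpha,\beta,-c),\quad \sqrt A\,(\Sigma',1,-2\sinh\zeta),\quad
(4U\beta-\alpha,\beta,-c'),\quad \sqrt A\,(4U,1,0).$$
We get $p_{j+4}$ from $p_j$ by adding $4U$ times the second coordinate to
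the first. So every coordinate contributes non-negatively to the dot
product of two of these vectors. Since $U\beta\geq\alpha$, the first
coordinate of $p_j$ is always at least $\alpha$, and it is at least
$3U\beta$ when $j\geq3$. This proves the claim when $\max(i,j)\geq3$.
The remaining cases are
$$P(1,2)=B(4\cosh^2\zeta-1)\geq3A^2U,\qquad
P(2,2)\geq4+4\sinh^2\zeta\geq4U.$$

Next, $m(2,1)=m(0,1)=A$. Lemma \ref{climb}, applied to the triangle
$\{1,2,3/2\}$, gives
$$P(3/2,w)\geq P(2,w),\qquad P^*(3/2,w)\geq P^*(1,w).$$
If $v\geq3/2$, the Minimum Principle now gives $P(v,w)\geq P(i,j)$ for
some integers $i\geq2$ and $j\geq1$. So $P(v,w)\geq3U$, and we are done.
The case $w\geq3/2$ is the same. If $v,w\in[1,3/2]$, the Minimum
Principle gives $P(v,w)\geq\min(\Sigma,3U)$ and $P^*(v,w)\geq\Sigma'$.
This suffices because $\Sigma'\geq B$ and $\Sigma+\Sigma'=4U\geq3U+B$.
\endproof

\subsection{Separation}

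For a Farey edge $e=\{v,w\}$, choose the signs of the vectors so that
$L_v\cdot p_w$ and $L_w\cdot p_v$ have opposite signs, and put
$$W_e=p_vL_w^t+p_wL_v^t.$$
This matrix is well defined up to sign. We have
$W_{ge}=\pm gW_eg^{-1}$ for projective $g\in\Lambda$, and
$W_{\Delta e}=\pm W_e^t$. For the edge $\{\infty,0\}$ the matrix is
$\diag(-B,A,0)$.

\begin{lemma}
\label{lower}
If $e$ and $e'$ have no common end, then
$|\tr(W_eW_{e'})|\geq3(BU+B^2)$.
\end{lemma}

\startproof
Take the shortest chain of edges from $e$ to $e'$ in which consecutive
edges lie in a common triangle. If every three consecutive edges had a
common end, then all the edges would. So some edge in the chain is the
diagonal of a quadrilateral having the two neighboring edges of the
chain as opposite sides. Move this diagonal to $\{\infty,0\}$. After
applying $J$ and exchanging $e,e'$ if necessary, the ends of $e$ lie in
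$[1,\infty]$ and those of $e'$ lie in $[-1,0]$. Write $e=\{v_1,v_2\}$ and
$\Delta e'=\{w_1,w_2\}$. These vertices lie in $[1,\infty]$, and we can
take $v_2,w_2$ finite.

Expanding, $\tr(W_eW_{e'})$ is a sum of four terms, with absolute values
$$P(v_i,w_j)\,P^*(v_{3-i},w_{3-j}),\qquad i,j\in\{1,2\}.$$
The four terms have the same sign. Indeed, they never vanish and they
are continuous on the connected set $\zeta\geq|\xi|$, so it is enough to
check the symmetric case. There we can take $p_{r/s}=(r,s,0)$ and
$L_{r/s}=(-s,r,0)$, where $s\geq0$ and $\infty=1/0$. Then $L_u\cdot p_v$
has the sign of $u-v$. Each term is the product of one factor with
$u\in e$, $v\in e'$ and one with $u\in e'$, $v\in e$. So all four are
negative.

By (\ref{floor}) and Lemma \ref{fan},
$$|\tr(W_eW_{e'})|\geq B\big(P(v_2,w_2)+P^*(v_2,w_2)\big)+2B^2
\geq3BU+3B^2.$$
\endproof

\begin{lemma}
\label{upper}
Use the standard apex. If $q$ is in the image of a sector with base $e$,
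then $\|W_e\|_q^2\leq\frac83(BU+B^2)$.
\end{lemma}

\startproof
By equivariance we may take the sector to be $S$. By convexity and
continuity it suffices to check the bound on $\gamma$ and at $o$. Recall
that $1\leq A^2\leq BU$. On $\gamma$ the value is $A^2+B^2$, which is small
enough. At $o$, Equations (\ref{gram}) and (\ref{kh}) give
\begin{align*}
\|W_e\|_o^2&=2(h+k)(h'+k')+2(h-k/2)(h'-k'/2)\\
&=\tfrac52kk'+4hh'+kh'+k'h\\
&=\frac19\Big(10K+4(K-3)+\frac{2(c^2+c'^2)}{\sqrt K}\Big).
\end{align*}
Here $c^2+c'^2=4U-2(A+B)(K-2)$, and $A\leq\sqrt K\leq A+B$. Hence
$$9\|W_e\|_o^2\leq10K-4+8BU=10A^2+6+10B^2+8BU\leq24BU+10B^2.$$
This implies the bound.
\endproof

\begin{lemma}[Separation]
\label{far}
With the standard apex, the images of two sectors with no common end
are at least $\log(9/8)/\sqrt2>0.08$ apart.
\end{lemma}

\startproof
Substitute Lemmas \ref{lower} and \ref{upper} into (\ref{CS}).
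\endproof

\section{Sectors with a Common End}

In \S \ref{pin} and \S \ref{height} we exclude the symmetric case, and
the apex $o$ is an arbitrary point of the axis. Let $V_j$ be the union
of the two sectors of $\tau_j$ that have $\infty$ as an end. Thus
$V_0=S\cup R^{-1}S$.

\subsection{The Pinwheel}
\label{pin}

\begin{lemma}
\label{four}
Let $x\in X$ be diagonal, and let $y\in[x,o]$ with $y\not=x$. Then
$$y_{13}>0,\qquad y^{13}<0,\qquad c'y_{22}+\beta y_{23}>0,\qquad
c\,y^{22}+\beta y^{23}>0.$$
\end{lemma}

\startproof
The first two inequalities follow from Lemma \ref{signs} and Rule 1. The
fourth follows from the third by applying $\sigma$. The third holds at
$o$, because
$$\sqrt A\,(c'o_{22}+\beta o_{23})=o(Re_1,Re_3)=o_{13}>0.$$
Now let $y$ be an interior point. If $o_{23}>0$ then $o^{23}<0$. Rule 1
gives $y_{23}>0$, which is enough.

If $o_{23}\leq0$ then $o_{12}<0$. Put $w=o_{22}e_3-o_{23}e_2$, so that
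$ow=(-o^{13},0,o^{11})$. We have $o(e_2,w)=0$ and $x(e_2,w)\geq0$, and
$$x^{-1}(oe_2,ow)=-\frac{o_{12}o^{13}}{x_{11}}
+\frac{o_{23}o^{11}}{x_{33}}<0.$$
Rule 2 gives $y(e_2,w)>0$. That is, $y_{23}/y_{22}>o_{23}/o_{22}$. So the
inequality at $y$ follows from the one at $o$.
\endproof

Define $\theta:X\to\R^2$ by
\begin{equation}
\theta(q)=\Big(\frac{q_{13}/q_{11}+\sinh\xi}{\cosh\xi},\
\frac{q^{23}/q^{22}+\sinh\zeta}{\cosh\zeta}\Big).
\end{equation}
Let $Q_0$ be the open quadrant
$\{\theta_1>\tanh\xi,\ \theta_2>-\tanh\xi\}$. Let $Q_j$ be its image
under $j$ clockwise quarter turns about the origin. The quadrant $Q_1$
lies in $\{\theta_2<-\tanh\xi\}$, so it misses $Q_0$. The function
$\theta_1+\theta_2$ is positive on $Q_0$ and negative on $Q_2$. By
rotational symmetry, the four quadrants are pairwise disjoint.

Call $z\in V_0$ {\it good\/} if it lies in the interior of $\tau_0$ and
not on the open spokes to $0$ and $1$.

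\begin{lemma}[Pinwheel]
\label{pinwheel}
The map $\theta\circ\phi$ sends $V_j$ into the closure of $Q_j$. It
sends good points into $Q_0$.
\end{lemma}

\startproof
Since $c/\beta=\sinh\zeta+\cosh\zeta\tanh\xi$, we have $\theta(q)\in Q_0$
exactly when
$$q_{13}>0,\qquad c\,q^{22}+\beta q^{23}>0.$$
Let $y$ be as in Lemma \ref{four}. These conditions hold for $q=y$. They
also hold for $q=R^{-1}y$, because then
$$q_{13}=\sqrt A\,(c'y_{22}+\beta y_{23}),\qquad
c\,q^{22}+\beta q^{23}=-\sqrt B\,y^{13}.$$
The second equation is the identity
$q^{-1}(L_\infty,p_1\times p_\infty)=y^{-1}(L_0,p_\infty\times p_0)$.

Take an $o$-orthogonal basis of $\R^3$ adapted to the flag at $\infty$.
The forms on the ray from $o$ to this flag are diagonal in that basis.
So $qe_1$ and $q^{-1}e_2$ only change by scalars along the ray, and
$\theta$ is constant on it. We have now treated all the good points, and
these are dense in $V_0$.

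The map $J$ carries $\phi(V_{-1})$ to the set $\phi(V_0)$ for the
parameters $(-\xi,\zeta)$ and some apex on their axis. It negates
$\theta_1$ and preserves $\theta_2$. So $\theta\phi(V_{-1})$ lies in
$\{\theta_1\leq\tanh\xi,\ \theta_2\geq\tanh\xi\}$, which is the closure of
$Q_{-1}$. Finally, (\ref{psi}) gives $\theta(\Psi q)=-\theta(q)$. This
takes care of all other $j$.
\endproof

\subsection{The Height}
\label{height}

Define the {\it height\/} of $q\in X$ to be
\begin{equation}
\label{H1}
H(q)=\frac{q(p_\infty,p_0-p_1)}{q(p_\infty,p_\infty)}
=A^2+(A+B)\frac{q_{12}}{q_{11}}-\sqrt A\,c\,\frac{q_{13}}{q_{11}}.
\end{equation}
Since $R$ cycles the three vectors,
\begin{equation}
\label{H2}
-H(R^{-1}q)=\frac{q(p_0,p_\infty-p_1)}{q(p_0,p_0)}
=B^2+(A+B)\frac{q_{12}}{q_{22}}-\sqrt B\,c\,\frac{q_{23}}{q_{22}}.
\end{equation}
By (\ref{psi}),
\begin{equation}
\label{shift}
H(\Psi^2q)=H(q)-4U(A+B).
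\end{equation}

\begin{lemma}
\label{range}
Suppose $o_{23}<0$. Let $x\in X$ be diagonal, and let $y\in[x,o]$ with
$y\not=o$. Then
$$0<H(y)\leq A^2+A(A+B),\qquad 0<-H(R^{-1}y)\leq A^4+B(A+B).$$
\end{lemma}

\startproof
This is clear for $y=x$, so let $y$ be an interior point. By Lemma
\ref{signs}, $o_{12}<0$ and $o_{13}>0$.

For the lower bounds, apply Rule 2 to the pairs
$(v,w)=(p_\infty,p_0-p_1)$ and $(p_0,p_\infty-p_1)$. In both cases
$o(v,w)=0$ and $x(v,w)>0$. By (\ref{gram}) and (\ref{third}), the
coordinates of $ov$ and $ow$ have the following signs.
$$\begin{array}{c|cc}
(v,w)&ov&ow\\ \hline
(p_\infty,\,p_0-p_1)&(+,-,+)&(0,+,\leq0)\\
(p_0,\,p_\infty-p_1)&(-,+,-)&(+,0,\geq0)
\end{array}$$
Since $x$ is diagonal, $x^{-1}(ov,ow)<0$ in both cases. Hence $y(v,w)>0$.

For the upper bounds, we first show that
\begin{equation}
\label{over}
y_{12}\leq A\,y_{11},\qquad y_{12}\leq B\,y_{22}.
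\end{equation}
If $o^{12}\geq0$, then Rule 1 gives $y_{12}<0$ and we are done. Suppose
$o^{12}<0$. Then $o^{23}>0$ by Lemma \ref{signs}, and Rule 1 gives
$y_{23}<0<y^{23}$. By Lemma \ref{interp} we can write
$y^{-1}=a_1o^{-1}+Z$, where $Z$ is positive definite and $Z_{12}$ is a
positive multiple of $-o_{12}$. Therefore
$$-y^{12}\leq-a_1o^{12}\leq a_1(h'+k').$$
Also $h'+k'=A\,o^{22}=B\,o^{11}$, and $a_1o^{ii}\leq y^{ii}$. So $-y^{12}$
is at most $A\,y^{22}$ and at most $B\,y^{11}$. Two entries of the
equation $yy^{-1}=I$ read
$$y_{12}y^{22}=-y_{11}y^{12}-y_{13}y^{23},\qquad
y_{12}y^{11}=-y_{22}y^{12}-y_{23}y^{13}.$$
The products $y_{13}y^{23}$ and $y_{23}y^{13}$ are positive, and
(\ref{over}) follows.

By Lemma \ref{four}, the last term of (\ref{H1}) at $y$ is at most $0$.
The last term of (\ref{H2}) is at most $\sqrt B\,cc'/\beta=A^4-B^2$.
Together with (\ref{over}), this gives the upper bounds.
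\endproof

\begin{lemma}
\label{tri}
The map $\phi$ is injective on each closed Farey triangle. Also,
$\phi(V_0)$ and $\phi(V_{4n})$ are disjoint for every integer $n\not=0$.
\end{lemma}

\startproof
Apply $\sigma$, followed by the rotation $R^{-1}$ of the new group. This
isometry carries our surface to the one with parameters $(-\xi,\zeta)$
and apex $\sigma o$. It relabels the vertices by $v\to1-v$, so it
preserves both assertions. By (\ref{sigma}) and Lemma \ref{signs}, we may
therefore assume $o_{23}<0$.

By Lemma \ref{range} and continuity, $H\phi(V_0)$ lies in an interval of
length
$$A^2+A^4+(A+B)^2=(A+B)(A^3+A+B)\leq3U(A+B).$$
The second assertion now follows from (\ref{shift}).

The apex is not on $\gamma$, because $o_{13}>0$. So a geodesic through
$o$ cannot meet $\gamma$ twice, and it cannot both meet $\gamma$ and be
asymptotic to $\gamma$. Hence the segments and the two rays which make
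up $\phi(S)$ leave $o$ in distinct directions. This shows that $\phi$ is
injective on each sector.

Up to the group action, two sectors of one triangle are $S$ and
$R^{-1}S$. Suppose $z\in S$ and $z'\in R^{-1}S$ have the same image.
Since $H\phi(z)\geq0\geq H\phi(z')$, both heights vanish. By the strict
inequalities in Lemma \ref{range}, both points lie on spokes. The three
spokes map isometrically to distinct rays from $o$, so $z=z'$.
\endproof

\begin{lemma}
\label{near}
If $z\in V_0$ is good and $z'\in V_j$ with $j\not=0$, then
$\phi(z)\not=\phi(z')$.
\end{lemma}

\startproof
If $4$ divides $j$, use Lemma \ref{tri}. Otherwise $Q_0$ misses the
closure of $Q_j$, and we use Lemma \ref{pinwheel}.
\endproof

\subsection{Proof of the Main Theorem}

We return to the standard apex. The distance estimate in Theorem
\ref{main} is Lemma \ref{far}. It remains to show that the continuous
map $\phi$ is injective and proper.

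\head{Injectivity:}
We may exclude the symmetric case. Suppose that $z\not=z'$ and
$\phi(z)=\phi(z')$. By Lemma \ref{tri}, no closed triangle contains both
points. By Lemma \ref{far}, every sector containing $z$ shares an end
with every sector containing $z'$.

Suppose that one of the points, say $z$, lies neither on $F$ nor on an
open spoke. Choose a sector containing each point. Move a common end to
$\infty$ and the triangle of $z$ to $\tau_0$. Then $z$ is good, and we
contradict Lemma \ref{near}.

So each point lies on $F$ or on an open spoke. They are not both on $F$,
because $\mu$ is injective. We may thus assume that $z$ is on the open
spoke of $\tau_0$ leading to $\infty$. Again $z$ is good. By Lemma
\ref{near}, no sector containing $z'$ has $\infty$ as an end. But such a
sector shares an end with both $S$ and $R^{-1}S$, so its base is
$\{0,1\}$. A point on a spoke lies in two sectors with different bases.
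Therefore $z'$ is on the edge $\{0,1\}$. Then $\tau_0$ contains both
points, a contradiction.

\head{Properness:}
Consider the $\Lambda$-invariant function
$$\eta(q)=\inf_v\ q(p_v,p_v)\,q^{-1}(L_v,L_v),$$
where $v$ ranges over the Farey vertices. We have
$\|p_\infty\|\|L_\infty\|=1$, so (\ref{floor}) gives
$\|p_v\|\|L_v\|\geq B^2$ for all $v$. Thus $\eta(I)>0$. Over a bounded
distance $\eta$ changes by a bounded factor, so $\eta$ is bounded away
from $0$ on bounded sets. On the other hand, $\eta\to0$ at both ends of
$\gamma$. By convexity $\phi(S)$ lies in a bounded neighborhood of
$\gamma$, and by construction $\phi$ is proper on $S$. So
$\eta\circ\phi\to0$ at both ends of $S$.

Suppose $z_n$ leaves every compact set while $\phi(z_n)$ stays bounded.
Write $z_n=g_nz_n'$ with $g_n\in\Lambda$ and $z_n'\in S$. The numbers
$\eta\phi(z_n')=\eta\phi(z_n)$ are bounded away from $0$, so the points
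$z_n'$ stay in a compact set. Then infinitely many distinct $g_n$ move
one bounded subset of $X$ so as to meet another. This contradicts the
discreteness of $\Lambda$. Theorem \ref{main} is proved.
$\spadesuit$

\head{Remark:}
Outside the symmetric case, the choice of apex was used only in Lemma
\ref{upper}. When $cc'>0$, the polarity $q\to Dq^{-1}D$ of
\S \ref{surface} preserves the norm of $\diag(-B,A,0)$ and reflects the
axis in $\pi$. By convexity, the theorem holds for every apex between
the standard one and its mirror image. In particular, one may cone each
triangle to its point $\pi$.

\section{Symmetry and Further Questions}

\subsection{The Full Isometry Group}

Here we prove Theorem \ref{sym}. An isometry of $X$ which preserves the
pattern permutes its geodesics and their limit flags, and so induces an
automorphism of the Farey graph. The group $\Lambda$ is simply
transitive on oriented edges. So the index we want is the order of the
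group $G$ of symmetries that fix the flags at $\infty$ and $0$.

An element of $G$ preserves $\gamma$. It also fixes or swaps the flags
at $1$ and $-1$, which are
$$\big((\alpha,\beta,-c),\,(\alpha,-\beta,c')\big),\qquad
\big((\alpha,-\beta,c'),\,(\alpha,\beta,-c)\big).$$

\head{Projective Elements:}
These have the form $\diag(d_1,d_2,d_3)$, and we scale so that $d_1=1$.
Preserving $\gamma$ means $|d_1d_2|=d_3^2$. The first two coordinates of
the flags force $d_2=\pm1$, and then $d_3=\pm1$. The third coordinates
show that $J$ occurs only if $c=c'$. They also show that
$\diag(1,1,-1)$ and $\diag(1,-1,1)$ occur only if $c=c'=0$.

\head{Dualities:}
Such a map sends the point $(r_1,r_2,r_3)$ to the line
$(d_1r_2,d_2r_1,d_3r_3)$, and the line $(r_1,r_2,r_3)$ to the point
$(r_2/d_1,r_1/d_2,r_3/d_3)$. Again we take $d_1=1$, and again
$|d_1d_2|=d_3^2$. The first two coordinates of the flags give
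$$|d_1/d_2|=\alpha^2/\beta^2=|d_2/d_1|.$$
So $\alpha=\beta=1$, $cc'=0$, and $d_2,d_3\in\{\pm1\}$. If $d_2=-1$, the
third coordinates require $c'=-d_3c$, and so $c=c'=0$. If $d_2=1$, they
require $d_3c=c$ and $d_3c'=-c'$. This determines $d_3$ unless $c=c'=0$.

\medskip

Counting the identity, we have $8$ candidates in the symmetric case. We
have $2$ in the other cases with $c=c'$ or $cc'=0$, and $1$ in all
remaining cases.

Every candidate is a symmetry. It commutes with $\Delta$, preserves
$\gamma$, and fixes or swaps the flag triples of $\tau_0$ and $\tau_{-1}$.
Outside the symmetric case, a projective map is determined by its action
on such a triple. So the candidate normalizes
$\Lambda=\langle R,\Delta\rangle$ and preserves the pattern
$\Lambda\gamma$. In the symmetric case, the candidate preserves $X_0$
and acts there as the identity or as the reflection in $\gamma$.

Finally, $c=c'$ means $\xi=0$, and $cc'=0$ means $|\xi|=\zeta$. By
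(\ref{boxinv}), these conditions describe the four lines in Theorem
\ref{sym}. $\spadesuit$

\subsection{What Remains Open}
\label{rest}

\head{The Pleated $3$-Manifold:}
Schwartz builds this by moving the sides of each triangle parallel to
themselves in their flats, while the apex moves along the axis. Lemmas
\ref{four} and \ref{range} allow any apex and any point of the flat. So
for a non-symmetric group, the proof of Lemma \ref{tri} shows that each
of these coned triangles is embedded. Moreover, by Lemma \ref{four}, the
sign of $q_{13}$ separates the segments which join the diagonal flat to
one adjacent axis from those which join it to the other. We have not
shown that the coned triangles at different levels are disjoint. The
bound of Lemma \ref{upper} also fails when the apex moves far enough.

\head{Shearing:}
One can ask for Theorem \ref{main} for the sheared patterns of
[{\bf S2}]. The uniform separation cannot survive. Already in $\H^2$, a
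large shear brings two opposite sides of an ideal quadrilateral
arbitrarily close together. So a proof would have to replace \S 4.

\section{References}

\begingroup
\parindent=0pt
\parskip=8pt

[{\bf BD}] S. Bronstein, C. Davalo, {\it Anosov deformations of Barbot
representations\/}, arXiv 2502.09107 (2025)

[{\bf Bh}] R. Bhatia, {\it Matrix Analysis\/}, Graduate Texts in
Mathematics {\bf 169}, Springer (1997)

[{\bf BLV}] T. Barbot, G.-S. Lee, V. P. Val\'erio, {\it Pappus Theorem,
Schwartz Representations and Anosov Representations\/}, Ann. Inst.
Fourier {\bf 68} (2018) 2697--2741

[{\bf C}] J. H. Conway, {\it The Sensual (Quadratic) Form\/}, Carus
Mathematical Monographs {\bf 26} (1997)

[{\bf FG}] V. Fock, A. Goncharov, {\it Moduli spaces of local systems and
higher Teichm\"uller theory\/}, Publ. Math. IH\'ES {\bf 103} (2006)

[{\bf KN}] G. Kempf, L. Ness, {\it The length of vectors in
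representation spaces\/}, Lecture Notes in Mathematics {\bf 732},
Springer (1979)

[{\bf MMMZ}] S. Maloni, G. Martone, F. Mazzoli, T. Zhang,
{\it $d$-pleated surfaces and their shear-bend coordinates\/},
arXiv 2305.11780 (2023)

[{\bf P}] R. Penner, {\it The decorated Teichm\"uller space of punctured
surfaces\/}, Comm. Math. Phys. {\bf 113} (1987)

[{\bf S0}] R. E. Schwartz, {\it Pappus's theorem and the modular group\/},
Publ. Math. IH\'ES {\bf 78} (1993) 187--206

[{\bf S1}] R. E. Schwartz, {\it Le Retour de Pappus\/},
arXiv 2412.02417 (2024)

[{\bf S2}] R. E. Schwartz, {\it Patterns of Geodesics, Shearing, and
Anosov Representations of the Modular Group\/}, arXiv 2412.18457

[{\bf S3}] R. E. Schwartz, {\it On Pappus and Anosov Representations of
the Modular Group\/}, arXiv 2605.15317 (2026)

[{\bf ZZ}] F. Zhu, A. Zimmer, {\it Relatively Anosov representations via
flows II: examples\/}, arXiv 2207.14738 (2022)

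\endgroup

\end{document}
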